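\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\ba{\mathbf{a}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}

\title{Sharp finiteness criteria for the $p$--adic Jacobi--Perron algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$--adic Jacobi--Perron algorithm can stop only on $m$--tuples which, together with $1$, are linearly dependent over $\QQ$. Murru and Terracini proved that it does stop on such inputs under a condition on the valuations of the partial quotients, and conjectured that their expansions are always finite or periodic. We give a sharp form of their theorem and disprove the conjecture for every odd prime $p$ and every $m\ge2$. For $m=2$ we find the least possible density of partial quotients of valuation $-1$ in an infinite expansion of a dependent input. Finally, we prove a finiteness theorem with no hypothesis on the partial quotients: for $p\ge13$ and $m$ beyond a threshold asymptotic to $p\log p$, the algorithm stops whenever $1$ and the input span a plane over $\QQ$. The bound on $p$ is optimal, and the threshold is determined to within one for every $p\ge 13$, and exactly for large $p$.
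\end{abstract}

\section{Introduction}

The Jacobi--Perron algorithm \cite{Jac}, \cite{Per} expands an $m$--tuple of real numbers as a multidimensional continued fraction (MCF). One of the basic questions about it is whether it detects rational dependence by stopping. The answer is positive for $m=2$ and negative for $m\ge3$, see \cite{Dub}, \cite{Sch}. Dependent inputs with uninterrupted expansions also occur for formal power series \cite{Bru}.

Continued fractions in $\QQ_p$ were developed by Browkin \cite{Bro}, Ruban \cite{Rub} and Schneider \cite{Schn}. We refer to \cite{Rom} for a survey and to \cite{BMU} for recent work on periodicity. Murru and Terracini \cite{MT1} extended Browkin's algorithm to any dimension, and showed that the resulting $p$--adic Jacobi--Perron algorithm stops on rational inputs.

In \cite{MT2} the same authors considered arbitrary linearly dependent inputs. They proved that the algorithm stops if the partial quotients eventually satisfy $v(a_n^{(j+1)})-v(a_n^{(1)})\ge j$ for $j=1,\ldots,m$, where $v$ is the $p$--adic valuation. For $m=2$, this means that an infinite expansion of a dependent input has infinitely many $a_n^{(1)}$ of valuation $-1$. They also found dependent inputs with periodic expansions, and conjectured that every dependent input has a finite or periodic expansion. A further sufficient condition for $m=2$, in terms of the quality of the convergents, is given in \cite{MT3}, and the conjecture is recorded as open in \cite{Rom}.

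The method of \cite{MT2} attaches an integer sequence to a linear relation and compares its $p$--adic decay with its Euclidean growth. We refine this comparison, and we show that it can be reversed: we construct the integer sequence first and find the partial quotients afterwards. Section \ref{sec:pre} contains the notation and the tools for doing so. In Section \ref{sec:val} we give a necessary condition and a nearly identical sufficient condition for a dependent input to have an infinite expansion with prescribed lower bounds on the valuations. When the bounds do not depend on $n$, this yields an exact criterion. In particular, the bound $j$ above can be replaced by $j\log_p\theta$ for an explicit $\theta<1+p/2$, and this is optimal for each $j<m$. In Section \ref{sec:two} we take $m=2$ and replace ``infinitely many'' by an optimal positive density. In Section \ref{sec:rank} we fix the dimension $r$ of the $\QQ$--vector space spanned by $1$ and the input. The conjecture fails for $3\le r\le m$, whatever $p$ is. For $r=2$ it fails when $p\le11$ or $m<\tau$, where $\tau=\log p/\log\frac p{p-1}$, whereas for $p\ge13$ and $m>\tau+1$ every expansion is finite. We end with a question on algebraic inputs.

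\section{Preliminaries and notation}\label{sec:pre}

Throughout, $p$ is an odd prime, $m\ge2$, $c=p/2$ and $\cC=(-c,c)^m\subset\RR^m$. The symbol $|\cdot|$ always denotes the Euclidean norm, and ``periodic'' means eventually periodic. The set $\mathcal Y=\ZZ[1/p]\cap(-c,c)$ is a system of representatives of $\QQ_p/p\ZZ_p$, and Browkin's function $s$ sends a $p$--adic number to its representative. Given an input $\bm\alpha_0=(\alpha_0^{(1)},\ldots,\alpha_0^{(m)})\in\QQ_p^m$, the algorithm computes
\[
a_n^{(j)}=s(\alpha_n^{(j)}),\qquad
\alpha_{n+1}^{(1)}=\frac1{\alpha_n^{(m)}-a_n^{(m)}},\qquad
\alpha_{n+1}^{(j+1)}=\frac{\alpha_n^{(j)}-a_n^{(j)}}{\alpha_n^{(m)}-a_n^{(m)}}\qquad(1\le j\le m),
\]
and it stops if $\alpha_n^{(m)}=a_n^{(m)}$. We put $\alpha_n^{(m+1)}=a_n^{(m+1)}=1$, $\ba_n=(a_n^{(1)},\ldots,a_n^{(m)})$ and, for $n\ge1$,
\[
u_n^{(j)}=\frac{\alpha_n^{(j+1)}}{\alpha_n^{(1)}}=\alpha_{n-1}^{(j)}-a_{n-1}^{(j)}\in p\ZZ_p,\qquad k_n=-v(a_n^{(1)})=v(u_n^{(m)}).
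\]

\begin{definition}
The \emph{rank} of $\bm\alpha_0$ is the dimension of the $\QQ$--span of $1,\alpha_0^{(1)},\ldots,\alpha_0^{(m)}$. The input is \emph{dependent} if its rank is at most $m$. A vector $\ba\in\mathcal Y^m$ is \emph{admissible} if $v(a^{(j)})>v(a^{(1)})$ for $j=2,\ldots,m+1$, where $a^{(m+1)}=1$.
\end{definition}

\begin{proposition}[\cite{MT1}]\label{prop:MT}
An input of rank $1$ has a finite expansion, and an input with a finite expansion is dependent. A sequence $(\ba_n)_{n\ge0}$ in $\mathcal Y^m$ is the expansion of an input if and only if $\ba_n$ is admissible for all $n\ge1$, and the input is then unique.
\end{proposition}

In particular, only countably many inputs have a periodic expansion.

Let $\cA(\ba)$ be the square matrix of order $m+1$ whose first column is $(a^{(1)},\ldots,a^{(m)},1)^T$ and whose other columns are the first $m$ standard basis vectors. Its determinant is $(-1)^m$, and $\cA(\ba_n)(\bm\alpha_{n+1},1)^T=\alpha_{n+1}^{(1)}(\bm\alpha_n,1)^T$. We shall use scalar and vector solutions of
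\begin{equation}\label{eq:rec}
S_{n+1}=a_n^{(1)}S_n+\ldots+a_n^{(m)}S_{n-m+1}+S_{n-m}.
\end{equation}
With $X_n=(S_n,\ldots,S_{n-m})$, this reads $X_{n+1}=X_n\cA(\ba_n)$. Thus a solution given for large $n$ extends uniquely backwards. Moreover, $L_n=X_n(\bm\alpha_n,1)^T$ satisfies $L_{n+1}=\alpha_{n+1}^{(1)}L_n$.

For an infinite expansion, we call a rational solution of \eqref{eq:rec} a \emph{relation} if $L_0=0$. These are the sequences introduced in \cite{MT2}. If the input has rank $r$, they form a space of dimension $m+1-r$.

\begin{lemma}\label{lem:rel}
A relation satisfies
\begin{equation}\label{eq:u}
S_n=-\sum_{j=1}^m u_n^{(j)}S_{n-j}\qquad(n\ge1),
\end{equation}
and it vanishes identically if $S_n=\ldots=S_{n-m+1}=0$ for some $n\ge0$. Every rational solution of \eqref{eq:rec} which is bounded in $\QQ_p$ is a relation.
\end{lemma}
\begin{proof}
The first two claims follow from $L_n=0$. If $(S_n)$ is bounded, then so is $L_{n-1}=S_n+\sum_ju_n^{(j)}S_{n-j}$. Since $v(\alpha_n^{(1)})<0$ for $n\ge 1$, this forces $L_0=0$.
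\end{proof}

The next lemma recovers partial quotients from a prescribed sequence.

\begin{lemma}\label{lem:free}
Let $S_{n-m},\ldots,S_{n+1}\in\QQ^d$ and let $h_1,\ldots,h_m$ be positive integers. Assume that \eqref{eq:rec}, as an equation for $\ba_n$, has a solution in $\ZZ[1/p]^m$ and a solution in $\cC$, and that
\[S_n\in\sum_{j=1}^{m-1}p^{h_j}\ZZ_p\,S_{n-j}.\]
Then it has infinitely many admissible solutions with $v(a^{(j+1)})-v(a^{(1)})\ge h_j$ for $j=1,\ldots,m$. If a rational linear form is not constant on the rational solutions, its valuation is unbounded below on these admissible solutions.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the module of solutions in $\ZZ[1/p]^m$ of the homogeneous equation. As $\ZZ[1/p]$ is dense in $\RR$ and in $\QQ_p$, the module $\mathcal L$ is dense both in the real and in the $p$--adic solution space of that equation. The first density gives a solution $\ba\in\mathcal Y^m$ of \eqref{eq:rec}. The second gives $\mathbf w\in\mathcal L$ with $v(w_1)=0$ and $v(w_{j+1})\ge h_j$ for $1\le j<m$, on which the given form does not vanish. For large $k$ the vectors $\ba+p^{-k}\mathbf w$ have the required properties.
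\end{proof}

To ensure solvability over $\ZZ[1/p]$ we use Legendre's sieve.

\begin{lemma}\label{lem:sieve}
Let $N\ne0$ be an integer and $\varepsilon>0$. For some primes $\ell\ne p$ dividing $N$, fix an affine hyperplane of $\FF_\ell^d$. Then every cube in $\RR^d$ of side $C(d,\varepsilon)p^M|N|^\varepsilon$ contains an integer point which lies in a prescribed class modulo $p^M$ and avoids all these hyperplanes.
\end{lemma}
\begin{proof}
An affine substitution reduces us to $M=0$. Consider a cube of $B^d$ integer points. Using a triangular basis, we see that a coset of a sublattice of index $t$ meets it in $B^d/t$ points, with an error of at most $(B+1)^d-B^d<2^dB^{d-1}$. If $\omega$ primes are involved, inclusion--exclusion leaves at least $2^{-\omega}B^d-2^{\omega+d}B^{d-1}$ points. This is positive for $B>2^d4^\omega$, and $4^\omega\ll_\varepsilon|N|^\varepsilon$.
\end{proof}

\section{On the valuations that force finiteness}\label{sec:val}

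We first recall the result to be sharpened.

\begin{proposition}[{\cite[Theorem 1]{MT2}}]\label{prop:old}
No dependent input has an infinite expansion with $v(a_n^{(j+1)})-v(a_n^{(1)})\ge j$ for $j=1,\ldots,m$ and all large $n$.
\end{proposition}

\begin{definition}
A \emph{profile} is a bounded array $h=(h_{n,j})_{n\ge1,\,1\le j\le m}$ of positive integers with $h_{n,j}\le h_{n,m}+1$. An infinite expansion \emph{satisfies} $h$ if
\begin{equation}\label{eq:prof}
v(a_n^{(j+1)})-v(a_n^{(1)})\ge h_{n,j}\qquad(j=1,\ldots,m)
\end{equation}
for all large $n$. The profile \emph{forces finiteness} if no dependent input has an infinite expansion satisfying it.
\end{definition}

The normalization reflects the fact that, when $k_n=h_{n,m}$, the bound $h_{n,j}=h_{n,m}+1$ already implies $a_n^{(j+1)}=0$. We put $h_{n,0}=0$.

A \emph{chain} is an infinite sequence of integers $1\le n_0<n_1<\ldots$ with gaps $j_i=n_i-n_{i-1}\le m$. The indices $n_i$ with $j_i=m$ are called \emph{rigid}, and all other integers are called \emph{free}. Two rigid indices are never adjacent. For $0\le j<m$ we set
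\[
c_{n,j}=\begin{cases}c&\text{if $n$ is free,}\\ \frac12\left(p-p^{\,h_{n,j}-h_{n,m}}\right)&\text{if $n$ is rigid.}\end{cases}
\]
Starting from $Q_n=1$ for $n\le n_0$, we define
\[
Q_{n+1}=\sum_{j=0}^{m-1}c_{n,j}Q_{n-j}+Q_{n-m},\qquad H_i=\sum_{l=1}^ih_{n_l,j_l},\qquad R_i=\frac{Q_{n_i}}{p^{H_i}}.
\]
Since $c_{n,0}>1$, we have $Q_n\le Q_{n+1}\ll Q_n$.

\begin{theorem}\label{thm:main}
Let $h$ be a profile.
\begin{itemize}
\item[a)] If $\sum_iR_i^{-1}=\infty$ for every chain, then $h$ forces finiteness.
\item[b)] If $\sum_iR_i^{-\sigma}<\infty$ for some chain and some $0<\sigma<1$, then there are $2^{\aleph_0}$ dependent inputs whose expansions are infinite, are not periodic and satisfy $h$.
\end{itemize}
\end{theorem}
\begin{proof}
$a)$ Suppose that an infinite expansion satisfies \eqref{eq:prof} for $n\ge N$, where $N>m$, and has a nonzero relation $(S_n)$. We scale it so that $X_{N-1}$ is integral. For $n\ge N$ we have $v(u_n^{(j)})\ge\min\{h_{n,j},k_n+1\}=h_{n,j}$. Put $h'_{n,j}=h_{n,j}$, except that $h'_{n,m}=h_{n,m}+1$ when $k_n>h_{n,m}$. Define
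\[
g(n)=0\quad(N-m\le n<N),\qquad g(n)=\min_{1\le j\le m}\{g(n-j)+h'_{n,j}\}\quad(n\ge N).
\]
By \eqref{eq:rec} and \eqref{eq:u}, $S_n$ is an integer divisible by $p^{g(n)}$. Also $g(n+1)\le g(n)+O(1)$. Join each $n\ge N$ to an index $n-j$ at which the minimum is attained. K\"onig's lemma gives a chain with $g(n_i)=g(n_{i-1})+h'_{n_i,j_i}$ for all $i\ge1$. We shall prove that $\sum R_i^{-1}<\infty$ for this chain.

Call a rigid index $n$ \emph{loose} if $k_n>h_{n,m}$, and let $E(n)$ be the number of loose indices smaller than $n$. Define $\tilde c_{n,j}$ and $\tilde Q_n$ like $c_{n,j}$ and $Q_n$, but treating loose indices as free. An element of $p^e\ZZ\cap(-c,c)$, where $e\le1$, has norm at most $(p-p^e)/2$. Hence $|a_n^{(j+1)}|\le\tilde c_{n,j}$, and the sequence
\[\mu_n=\max_{0\le j\le m}|S_{n-j}|/\tilde Q_{n-j}\qquad(n\ge n_0)\]
is nonincreasing. If $n$ is rigid, then $n-1$ is free, so that
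\[
c\sum_{j=0}^{m-1}Q_{n-j}+Q_{n-m}\le(c+1)Q_n+Q_{n-m}\le pQ_{n+1}.
\]
By induction $\tilde Q_n\le p^{E(n)}Q_n$. Since $g(n_i)\ge H_i+E(n_i)$, we obtain $\tilde Q_{n_i}\le p^{g(n_i)}R_i$.

Let $i$ be large and choose a free index $n\in\{n_i-1,n_i\}$. By Lemma \ref{lem:rel} we have the strict inequality
\[|S_{n+1}|<c\sum_{j=0}^{m-1}|S_{n-j}|+|S_{n-m}|.\]
All the terms $S_t$ occurring here have valuation at least $g(n_i)-O(1)$, so the two sides differ by $\gg p^{g(n_i)}$. Thus $\mu_n\tilde Q_t-|S_t|\gg p^{g(n_i)}$ for $t=n+1$. The same bound holds for all $t>n$, because $\tilde c_{t,0}>1$. It follows that
\[\mu_{n_i-1}-\mu_{n_i+m+1}\gg p^{g(n_i)}/\tilde Q_{n_i}\ge R_i^{-1}.\]
The left-hand sides have a finite sum, and the claim follows.

$b)$ Let $M=2\max h_{n,j}$. Put $s_{n_i}=H_i$, and $s_n=H_i+M$ for $n_i<n<n_{i+1}$. Let $K$ be a large integer prime to $p$, and put $S_n=K$ for $n_0-m\le n\le n_0$. For $n\ge n_0$ we shall have $S_n=p^{s_n}T_n$, with positive integers $T_n$ prime to $p$ such that $\gcd(T_n,T_{n+1})=1$. Once $S_n$ is known, let
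\[Z_n=\sum_{j=0}^{m-1}c_{n,j}S_{n-j}+S_{n-m}.\]
If $n$ is rigid, we take $S_{n+1}=Z_n$. If $n$ is free, we take $S_{n+1}<Z_n$ as large as possible, subject to $\gcd(T_{n+1},pT_n)=1$ and, when $n+1$ is rigid, to two further conditions.

To describe them, let $t=n+1=n_i$ be rigid and put $k=h_{t,m}$. By the choice of $M$,
\[Z_t=p^{H_{i-1}}\left(\frac{p^{k+1}-1}2\,T_t+W\right),\]
where $W$ is a positive integer prime to $p$, determined by $S_{t-1},\ldots,S_{t-m}$. Since $1\le s_{t+1}-H_{i-1}\le2M$, there is an invertible class modulo $p^{2M+1}$ such that $v(Z_t)=s_{t+1}$ whenever $T_t$ lies in it. We require $T_t$ to lie in this class and to be prime to $W$. Then $T_{t+1}$ also has the stated properties.

We have $S_n\le KQ_n$, so $T_n$ and $W$ are $O(KR_i)$ when $n_i\le n<n_{i+1}$. For such $n$, Lemma \ref{lem:sieve} gives $Z_n-S_{n+1}\ll p^{H_i}(KR_i)^{1-\sigma}$. Hence $e_n=1-S_n/(KQ_n)$ satisfies
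\[0\le e_{n+1}\le\max_{0\le j\le m}e_{n-j}+O\big((KR_i)^{-\sigma}\big).\]
For large $K$ we get $e_n<1/4$ throughout. In particular all the $S_n$ are positive, and the construction goes on indefinitely.

Let $n>n_0$. If $n$ is rigid, the vector $\ba_n=(c_{n,0},\ldots,c_{n,m-1})$ is admissible and satisfies \eqref{eq:rec} and \eqref{eq:prof}. If $n$ is free, we check the hypotheses of Lemma \ref{lem:free}. Equation \eqref{eq:rec} is solvable over $\ZZ[1/p]$ since $\gcd(T_n,T_{n-1})=1$. It is solvable in $\cC$ since $S_{n+1}<Z_n$ and $S_{n-m}<S_{n+1}+cS_n$. Finally, if $n-j$ is the last element of the chain before $n$, then $j<m$ and $s_n-s_{n-j}\ge h_{n,j}$.

Thus there are infinitely many choices of $\ba_n$ at each free index. We fix admissible $\ba_0,\ldots,\ba_{n_0}$ and conclude by Proposition \ref{prop:MT} and Lemma \ref{lem:rel}.
\end{proof}

For general profiles, the theorem leaves a gap between the exponents $1$ and $\sigma$. There is no gap when $h_{n,j}=h_j$ is independent of $n$. In this case put $c_j=(p-p^{h_j-h_m})/2$ and
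\[A=\cA(c,\ldots,c)^T,\qquad B=\cA(c_0,\ldots,c_{m-1})^T.\]
The Perron eigenvalue $\theta$ of $A$ is the positive root of
\[X^{m+1}-\frac p2\,(X^m+\ldots+X)-1.\]
It satisfies $c<\theta<c+1$, and $\mathbf w=(\theta^m,\ldots,\theta,1)^T$ is an eigenvector.

\begin{corollary}\label{cor:const}
A constant profile $(h_1,\ldots,h_m)$ forces finiteness if and only if the semigroup generated by
\[M_j=p^{-h_j}A^j\quad(1\le j<m),\qquad M_m=p^{-h_m}BA^{m-1}\]
is bounded. In particular, it forces finiteness if $h_j\ge j\log_p\theta$ for all $j$. It does not if $h_j<j\log_p\theta$ for some $j<m$, or if $h_m\le m\log_p\theta-\log_p2$.
\end{corollary}
\begin{proof}
We have $R_i\asymp\|M_{j_i}\cdots M_{j_1}\|$. If the semigroup is bounded, Theorem \ref{thm:main} $a)$ applies. Otherwise, since $M_1^{m+1}$ has positive entries, some element of the semigroup has upper left entry greater than $1$. Repeating the corresponding gaps gives a chain along which $R_i$ grows exponentially, and Theorem \ref{thm:main} $b)$ applies. The remaining claims follow from $A\mathbf w=\theta\mathbf w$, from the entrywise bounds $c_0\mathbf w\le B\mathbf w\le\theta\mathbf w$, and from $c_0>\theta/2$.
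\end{proof}

Since $\theta<p$, this contains Proposition \ref{prop:old}.

\section{On the partial quotients of valuation $-1$ in dimension two}\label{sec:two}

In this section $m=2$, and $A,B$ are the matrices of the profile $(1,1)$. Their first rows are $(c,c,1)$ and $(a,b,1)$, where $a=c-\frac1{4c}$ and $b=c-\frac12$, and
\[BA=\begin{pmatrix}ac+b&ac+1&a\\ c&c&1\\ 1&0&0\end{pmatrix}.\]
The Perron eigenvalue $\rho$ of $BA$ is the largest real root of
\[X^3-\frac{p^2+4p-3}4\,X^2+\frac{p^3-5p^2+2}{4p}\,X-1.\]
The row sums of the upper left $2\times2$ block are at least $p$, so $p<\rho<\theta^2$. We first show that a product containing a given number of factors $BA$ is largest, up to a constant, when these factors are adjacent. The proof follows the idea of an extremal norm, which goes back to the theory of the joint spectral radius \cite{RS}.

\begin{lemma}\label{lem:cluster}
A product of $l$ factors $A$ and $r$ factors $BA$, in any order, has norm $O(\theta^l\rho^r)$.
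\end{lemma}
\begin{proof}
Let $f=(1,f_1,f_2)=(1,\theta-c,1/\theta)$ and $f'=(1,f_1',f_2')$ be the left Perron eigenvectors of $A$ and $BA$. The eigenvector equations give
\[
\begin{aligned}
f_1&=cf_2+\theta^{-2},&\qquad\theta^2(1-f_1)&=c-1+f_2,\\
f_1'&=cf_2'+\rho^{-1},&\rho(1-f_1')&=b-1+f_2'.
\end{aligned}
\]
Hence the differences $\Delta_i=f_i'-f_i$ satisfy
\[\Delta_1=c\Delta_2+\rho^{-1}-\theta^{-2},\qquad(c\rho+1)\Delta_2=\tfrac12-(1-\rho/\theta^2)(c+f_2).\]
From $B\mathbf w\ge(\theta-\frac3{4c})\mathbf w$ we get $1-\rho/\theta^2\le\frac3{4c\theta}\le\frac1{2\theta}$, while $c+f_2=\theta f_1<\theta$. Therefore $\Delta_1,\Delta_2>0$ and $\eta=\Delta_2/\Delta_1<1/c$. For a vector $x$ proportional to $(t,1,y)^T$ we have
\[\frac{f'x}{fx}=1+\Delta_1\,\frac{1+\eta y}{t+f_1+f_2y}.\]

Consider the vectors obtained from $\mathbf w$ by applying factors $A$ and $BA$. Say that such a vector has type $B$ if the last factor applied is $BA$, and type $A$ otherwise. We claim that the above quotient is at least as large at any vector $(t,1,y)^T$ of type $B$ as at any vector $(t',1,y')^T$ of type $A$. The difference has the sign of
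\[(1+\eta y)(t'-t)+(y'-y)\big(f_2-\eta(t+f_1)\big),\]
so it suffices to prove that
\begin{equation}\label{eq:gap}
t'-t\ge|y'-y|\,(t+\theta^{-2})/c.
\end{equation}
Under a single matrix $A$, respectively $B$, the successive values of $t$ obey
\[t_n=c+\frac{c+1/t_{n-2}}{t_{n-1}},\qquad\text{respectively}\qquad t_n=a+\frac{b+1/t_{n-2}}{t_{n-1}},\]
and $y=1/t_{n-1}$. The initial values equal $\theta$, and every step $B$ is preceded by a step $A$. Substituting the endpoints, we see by induction that $t_n\in I_A$ after a step $A$ and $t_n\in I_B$ after a step $B$, for the following intervals.

For $p=3$ take $I_A=[2.24,2.54]$ and $I_B=[1.88,2.02]$. The left-hand side of \eqref{eq:gap} is at least $0.22$, and the right-hand side is less than $0.14\cdot1.5$.

For $p\ge5$ put $q=c+1$ and $T=c+c/q+1/q^2$, and take $I_A=[T,q]$ and $I_B=[q-\frac2q,\,T-\frac1{4c}]$. The left-hand side of \eqref{eq:gap} is at least $\frac1{4c}$, and the right-hand side is at most $\frac2{q(q^2-2)}\cdot\frac qc<\frac1{4c}$.

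This proves the claim. Hence there is $\lambda>0$ such that $f'x\ge\lambda fx$ for type $B$ and $f'x\le\lambda fx$ for type $A$. On our vectors, the function $\Phi(x)=\max\{f'x,\lambda fx\}$ satisfies $\Phi(Ax)\le\theta\Phi(x)$ and $\Phi(BAx)\le\rho\Phi(x)$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:density}
Let $m=2$, let $\nu(n)$ be the number of $t\in\{1,\ldots,n\}$ with $v(a_t^{(1)})=-1$, and put
\[\delta_p=\frac{\log(p/\theta)}{\log(p\rho/\theta^2)}.\]
\begin{itemize}
\item[a)] For every infinite expansion of a dependent input, $\nu(n)-\delta_pn\to+\infty$.
\item[b)] There are $2^{\aleph_0}$ dependent inputs with infinite, non-periodic expansions such that $\nu(n)/n\to\delta_p$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\beta=p\rho/\theta^2$. Since $\rho>p>\theta$, we have $\beta>1$ and $0<\delta_p<1/2$. Moreover
\begin{equation}\label{eq:beta}
\theta^l\rho^rp^{-l-r}=\beta^{\,r-\delta_p(l+2r)}.
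\end{equation}

$a)$ The expansion satisfies the profile $h_{n,1}=1$, $h_{n,2}=\min\{k_n,2\}$. By Theorem \ref{thm:main} there is a chain with $R_i\to\infty$. Let $r_i$ be the number of rigid indices $n\le n_i$ with $k_n=1$. Then $H_i=n_i-n_0-r_i$. Bounding the coefficients at the other rigid indices by $c$, we deduce from Lemma \ref{lem:cluster} and \eqref{eq:beta} that $R_i\ll\beta^{\,r_i-\delta_pn_i}$. The claim follows, since $r_i\le\nu(n_i)$ and the gaps are bounded.

$b)$ Fix a large integer $C$. We build a chain from consecutive blocks of lengths $t=t_0,t_0+1,\ldots$, with $t_0$ large. The block of length $t$ consists of $\lceil\delta_pt\rceil+C$ gaps equal to $2$, followed by gaps equal to $1$. Let $h_{n,1}=1$, and let $h_{n,2}$ be $1$ at rigid indices and $2$ elsewhere.

The upper left entry of $A^l(BA)^r$ is $\gg\theta^l\rho^r$. By \eqref{eq:beta}, inside a block $R_i$ stays above a fixed multiple of its initial value, and a whole block at least doubles it if $C$ is large. Hence $\sum R_i^{-1/2}<\infty$. The expansions given by Theorem \ref{thm:main} $b)$ have $\nu(n)\le\delta_pn+O(\sqrt n)$, and we conclude by $a)$.
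\end{proof}

For instance $\delta_3\approx0.258$ and $\delta_5\approx0.261$, while $\delta_p\sim\log2/\log p$ as $p\to\infty$.

\begin{example}
Let $p=3$ and
\[\ba_{2i}=(1-2x_i,\ 1+3x_i),\qquad\ba_{2i+1}=(2/3,\ 1).\]
For any $x_i$, the sequence $S_{2i}=3^i$, $S_{2i+1}=2\cdot3^i$ solves \eqref{eq:rec}. The constant choice $x_i=-2/9$ gives, up to a shift, one of the periodic examples of \cite{MT2}. The choice $x_i=3^{-i-2}$ gives an infinite, non-periodic expansion of a pair $(\alpha,\beta)$ with $3\alpha+2\beta+1=0$.
\end{example}

\section{On the inputs of given rank}\label{sec:rank}

We now drop all conditions on the valuations, and ask for which ranks the algorithm must stop.

\begin{proposition}\label{prop:three}
If $3\le r\le m$, there are $2^{\aleph_0}$ inputs of rank $r$ with an infinite expansion.
\end{proposition}
\begin{proof}
Put $d=m+1-r$ and $L=d+1\le m-1$. Define a positive, strictly decreasing sequence $(w_i)_{i\in\ZZ}$ by $w_i=2L-i$ for $0\le i<L$ and $w_{i+L}=w_i/p$. Choose $U_0,\ldots,U_{L-1}$ spanning $\QQ^d$ with $\sum w_iU_i=0$, and extend by $U_{i+L}=pU_i$. Any $L$ consecutive terms $w_iU_i$ have sum zero, so for every real $t$
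\[U_{n+1}=(p-t)U_{n+1-L}-t\sum_{i=n+2-L}^n\frac{w_i}{w_{n+1-L}}\,U_i.\]
For $t$ slightly larger than $c$, all these coefficients lie in $(-c,c)$. Adding $\pm U_{n-m}=\pm U_{n-m+L}/p$ changes one coefficient by $\pm1/p$, and for a suitable sign it stays in $(-c,c)$.

We can therefore choose signs recursively so that, for $S_n=\pm U_n$, equation \eqref{eq:rec} is solvable in $\cC$ for all $n\ge0$. It is solvable over $\ZZ[1/p]$ because $S_{n+1}=\pm pS_{n+1-L}$ and $S_{n-m}=\pm S_{n-m+L}/p$. Moreover $S_n=\pm pS_{n-L}$. Thus Lemma \ref{lem:free} applies at every step. By Lemma \ref{lem:rel}, the coordinates of $(S_n)$ are $d$ independent relations for any resulting expansion.

It remains to exclude further relations. Enumerate the vectors $(T_0,\ldots,T_{-m})\in\QQ^{m+1}$ outside the row space of $X_0$. At step $n$ we treat the $n$-th of them, continued up to $T_n$ by the partial quotients already chosen. Suppose first that there is a linear form $f$ with $T_i=f(S_i)$ for $n-m<i\le n$. Then $T-f(S)$ is a nonzero solution with $m$ consecutive zeros, so $T$ cannot be a relation. Otherwise, Lemma \ref{lem:free} lets us choose $\ba_n$ with $v(T_{n+1})<\min_{n-m<i\le n}v(T_i)$, which is incompatible with \eqref{eq:u}. In both cases infinitely many choices of $\ba_n$ remain.
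\end{proof}

For rank $2$ we use the remainders of the generalized Euclidean algorithm of \cite{MT1}. Put $z_{-1}=\alpha_0^{(1)}$, $z_0=1$ and $z_n=z_{n-1}/\alpha_n^{(1)}$ for $n\ge1$. The vectors $x_n=z_n(\bm\alpha_n,1)^T$ satisfy $x_n=\cA(\ba_n)x_{n+1}$, that is,
\begin{equation}\label{eq:x}
x_n^{(1)}=z_{n-1},\qquad x_n^{(i)}=\sum_{j=i}^ma_{n+j-i}^{(j)}z_{n+j-i}+z_{n+m+1-i}\quad(1\le i\le m+1).
\end{equation}
In particular, with $\epsilon_n=1$,
\begin{equation}\label{eq:z}
z_{n+m}=\epsilon_nz_{n-1}-\sum_{j=1}^ma_{n+j-1}^{(j)}z_{n+j-1}\qquad(n\ge0).
\end{equation}
The following lemma bounds the growth of areas under such recurrences. We write $\wedge$ for the determinant in the plane.

\begin{lemma}\label{lem:oct}
Let $Z_0\subset\RR^2$ be a regular octagon inscribed in the unit circle, and let $t_i\ge3+2\sqrt2$. If $y_i\in t_iZ_{i-1}$ and $Z_i=Z_{i-1}+[-y_i,y_i]$ for $i=1,\ldots,n$, then
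\[|y\wedge y'|\le\prod_{i=1}^n2t_i\qquad\text{for all }y,y'\in Z_n.\]
\end{lemma}
\begin{proof}
We argue by induction on $n$, the case $n=0$ being clear. Write each of $y_2/t_2,\ldots,y_n/t_n,y,y'$ as a point of $Z_0$ plus a combination of the preceding $y_i$ with coefficients in $[-1,1]$. Keep these points and coefficients fixed, and let $y_1$ vary in $t_1Z_0$. Each of $y,y'$ is a fixed vector plus a fixed multiple of $y_1$, so $y\wedge y'$ is an affine function of $y_1$. We may therefore assume that $y_1$ is a vertex of $t_1Z_0$ and, after a rotation, that $y_1=(t,0)$ with $t=t_1$.

Let $g=\mathrm{diag}(\sqrt2\,t,\sqrt2)$. The map $g^{-1}$ sends the vertices of $Z_1$ in the first quadrant to
\[\left(\frac1{\sqrt2},\frac1{\sqrt2}\right),\qquad\left(\frac1{\sqrt2}+\frac1{2t},\frac12\right),\qquad\left(\frac{1+1/t}{\sqrt2},0\right).\]
In the sector $0\le Y\le X$, the octagon is given by $X+(\sqrt2-1)Y\le1$. The three points satisfy this inequality because $1/t\le3-2\sqrt2$. By symmetry $Z_1\subset gZ_0$. Since $\det g=2t$, the inductive hypothesis for $g^{-1}y_2,\ldots,g^{-1}y_n$ gives the claim.
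\end{proof}

\begin{proposition}\label{prop:finite}
If $p\ge13$ and $p(1-1/p)^{m-1}\le1$, every input of rank $2$ has a finite expansion.
\end{proposition}
\begin{proof}
Suppose that the expansion is infinite. The entries of $x_n$ generate a $\ZZ[1/p]$--module which is free of rank $2$ and independent of $n$. We identify it with $\ZZ[1/p]^2\subset\RR^2$. For $n\ge1$ the numbers
\[P_n^{(j)}=x_n^{(1)}\wedge x_n^{(j+1)}\in\ZZ[1/p]\qquad(1\le j\le m)\]
are not all zero. Let $w_n$ be their least valuation, and $J_n$ the largest $j$ for which it is attained. Then $|P_n^{(J_n)}|\ge p^{w_n}$. Put $b_n=(p-1)/2$ if $k_n=1$, and $b_n=p/2$ otherwise.

We first estimate $w_n$. We have $P_{n+1}^{(j)}=x_n^{(m+1)}\wedge x_n^{(j)}$. The identity $(x\wedge y)z+(y\wedge z)x+(z\wedge x)y=0$, read in $\QQ_p$, gives
\[P_{n+1}^{(1)}=-P_n^{(m)},\qquad P_{n+1}^{(j+1)}=u_n^{(m)}P_n^{(j)}-u_n^{(j)}P_n^{(m)}\quad(1\le j<m).\]
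Hence there are two kinds of steps:
\begin{itemize}
\item if $v(P_n^{(m)})<w_n+k_n$, then $w_{n+1}=v(P_n^{(m)})$ and $J_{n+1}=1$;
\item otherwise $w_{n+1}=w_n+k_n$ and $J_{n+1}=J_n+1$.
\end{itemize}
The factor $2b_np^{w_n-w_{n+1}}$ is at most $1-1/p$ at a step of the second kind. At a step of the first kind it is at most $1$, unless $J_n=m$, when it is at most $p$. Apart from the first one, each step with $J_n=m$ is immediately preceded by $m-1$ steps of the second kind. The hypothesis therefore gives
\begin{equation}\label{eq:padic}
\prod_{i=1}^n2b_i\ll p^{w_n}.
\end{equation}

We turn to the Euclidean size. Put $\kappa=1-1/(3p^m)$. Let $Z_0$ be a regular octagon centred at the origin with $z_1,\ldots,z_{m+1}\in\kappa Z_0$, and let $Z_n=Z_{n-1}+b_n[-z_n,z_n]$. We claim that $z_t\in\kappa Z_{t-1}$ for all $t\ge1$. Let $n\ge2$ and assume this for $t<n+m$. If $k_t=1$, the partial quotients $a_t^{(j)}$ with $j\ge2$ are integers. So in all cases $|a_t^{(j)}|\le b_t$ for $j\ge2$, and $|a_t^{(1)}|\le b_t+\frac12$. Moreover $z_{n-1}\in\frac16Z_{n-1}$ and $z_n\in Z_{n-1}$. By \eqref{eq:z},
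\[z_{n+m}\in\tfrac23Z_{n-1}+\sum_{t=n}^{n+m-1}b_t[-z_t,z_t].\]
Thus $z_{n+m}+\frac13Z_{n-1}\subset Z_{n+m-1}$. The inductive hypothesis gives $Z_{n+m-1}\subset p^mZ_{n-1}$, so $z_{n+m}\in\kappa Z_{n+m-1}$, as claimed.

Since $\kappa b_n\ge6\kappa>3+2\sqrt2$, Lemma \ref{lem:oct} applies after rescaling, with $y_n=b_nz_n$ and $t_n=\kappa b_n$. By \eqref{eq:x}, the entries of $x_n$ lie in $Z_{n+m}$ for $n\ge2$. Using \eqref{eq:padic} we obtain
\[p^{w_n}\le|P_n^{(J_n)}|\ll\kappa^n\prod_{i=1}^n2b_i\ll\kappa^np^{w_n},\]
which is impossible for large $n$.
\end{proof}

Conversely, we show that sufficient growth of areas over $\RR$ produces infinite expansions of rank $2$. From now on $m\ge3$ and $d=m-1$. We divide the indices into blocks, and reuse the words free and rigid as follows. A block of \emph{type I} has length $L_0=m$ and consists of one free index followed by $d$ rigid ones. A block of \emph{type II} has length $L_0=d$ and consists of free indices. We put $b_n=p/2$ for free $n$, and $b_n=(p-1)/2$ for rigid $n$.

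\begin{proposition}\label{prop:lift}
Divide the integers $n\ge0$ into blocks of a single type. Suppose that a sequence $(z_n)$ in $\RR^2$ satisfies \eqref{eq:z} with real coefficients $|\epsilon_n|\le1$, $|a_n^{(j)}|\le b_n$, and that
\[p^{-dN}\,|z_{NL_0-1}\wedge z_{NL_0}|\to\infty\qquad(N\to\infty).\]
Then there are $2^{\aleph_0}$ inputs of rank $2$ with an infinite expansion.
\end{proposition}
\begin{proof}
We construct a real and a $p$--adic model for $d$ relations, and approximate both by integer vectors.

\emph{Step 1: admissible vectors at the rigid indices.} Let $N$ be large and even, and keep $z_{-1},\ldots,z_{m-1}$ fixed. Changing one coefficient in \eqref{eq:z} adds multiples of a single vector to the later terms. Hence $z_{NL_0-1}\wedge z_{NL_0}$ is affine in each coefficient. Without decreasing its norm, we can make $\epsilon_n=\pm1$ and $a_n^{(j)}=\pm b_n$, except that at rigid indices we take $a_n^{(1)}=\pm(p^2-1)/(2p)$. Changing the signs of some $z_n$, we get $\epsilon_n=1$. Finally, we move the vectors $\ba_n$ at free indices slightly, into $\cC$. At rigid indices $\ba_n$ is now admissible, with $v(a_n^{(1)})=-1$.

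Let $\sigma_1\ge\ldots\ge\sigma_{m+1}$ be the singular values of $\mathcal W=\cA(\ba_0)\cdots\cA(\ba_{NL_0-1})\in SL_{m+1}(\RR)$, and put $\varrho=(\sigma_1\cdots\sigma_d)^{1/d}$. The vectors defined by \eqref{eq:x} satisfy $x_{NL_0}=\mathcal W^{-1}x_0$, with $x_0$ bounded independently of $N$. Thus
\[\varrho^d=\Big\|{\textstyle\bigwedge^2}\mathcal W^{-1}\Big\|\gg|z_{NL_0-1}\wedge z_{NL_0}|,\]
and $\varrho/p^N\to\infty$.

\emph{Step 2: the real model.} The matrix $\cA(\mathbf 0)$ is a cyclic permutation matrix. Every elementary matrix close to the identity is a product of $m+1$ matrices $\cA(\ba)$ with $\ba\in\cC$, all but one of them equal to $\cA(\mathbf 0)$. By Gaussian elimination and compactness, there is an even $N_0$ such that every element of $SL_{m+1}(\RR)$ of operator norm at most $4$ is a product of exactly $dN_0$ such matrices.

Write $\mathcal W=U\Sigma V$, with $U,V\in SO(m+1)$ and $\Sigma=\mathrm{diag}(\sigma_i)$. Let $P=\mathrm{diag}(4^{1/d}P_0,\frac12,\frac12)$, where $P_0$ is a signed cyclic permutation matrix of size $d$ and determinant $1$. We append $2N_0$ blocks of type II whose product is $V^{-1}PU^{-1}$. We now have $e=N+2N_0$ blocks, of total length $L$, with product $\mathcal E=U\Sigma PU^{-1}$. This matrix has $d$ eigenvalues of modulus $4^{1/d}\varrho$ and two of modulus at most $\varrho/2$. Fix $N$ with $\varrho>p^e$, and extend the blocks and the $\ba_n$ with period $L$.

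For free $n$, let $n'$ be the next free index. Let $\mathbf e_i$ denote the standard row vectors, and put
\[\mathcal R_n=\cA(\ba_{n+1})\cdots\cA(\ba_{n'-1}),\qquad\lambda_n=\mathbf e_{m+1}\mathcal R_n^{-1},\qquad\mathcal E_n=\cA(\ba_{n+1})\cdots\cA(\ba_{n+L}).\]
We have $\mathcal R_n\in GL_{m+1}(\ZZ[1/p])$. Its upper left entry has valuation $n+1-n'$, so it is nonzero, and $\lambda_n\wedge\mathbf e_1\ne0$.

We want $\lambda_n\wedge\mathbf e_1$ to be a cyclic vector of $\bigwedge^2\mathcal E_n$. This is a Zariski open condition on $\mathcal E_n\in SL_{m+1}$. It is nonempty: choose a basis in which $\lambda_n\wedge\mathbf e_1$ has no zero coordinate, and a diagonal matrix whose entries have distinct pairwise products. The product $\mathcal E_n$ contains $dN_0$ consecutive appended factors, so it covers an open subset of $SL_{m+1}(\RR)$ as these vary. An arbitrarily small perturbation of the appended vectors therefore achieves the condition for all free $n$.

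The $d$ large eigenvalues of the perturbed $\mathcal E$ give a real $d\times(m+1)$ matrix $X$ of rank $d$ with $X\mathcal E=DX$, where all the eigenvalues of $D$ have modulus greater than $p^e$. Let $\xi_n\in\RR^d$ be the solution of \eqref{eq:rec} with $(\xi_0,\ldots,\xi_{-m})=X$. Then $\xi_{n+L}=D\xi_n$. For free $n$, the row space $\mathcal V$ of $(\xi_{n+1},\ldots,\xi_{n-d})$ is invariant under $\mathcal E_n$. Hence $\lambda_n\wedge\mathbf e_1$ does not lie in the proper invariant subspace $\mathcal V\wedge\RR^{m+1}$, that is,
\[\Delta_n(\xi):=\det\begin{pmatrix}\xi_n&\cdots&\xi_{n-d}\\ \lambda_{n,2}&\cdots&\lambda_{n,m+1}\end{pmatrix}\ne0.\]
In particular $\xi_n,\ldots,\xi_{n-d}$ span $\RR^d$. By continuity, there is $\eta>0$ with the following property. Let $K>0$, let $n$ be free with $iL\le n<(i+1)L$, and consider the condition
\begin{equation}\label{eq:near}
|D^{-i}(S_t-K\xi_t)|<\eta K.
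\end{equation}
If it holds for $n-d\le t\le n$, then $\Delta_n(S)\ne0$. If it holds for $n-m\le t\le n+1$, then \eqref{eq:rec} is solvable in $\cC$.

\emph{Step 3: the $p$--adic model.} At free indices put $u_n^{(d)}=-p$ and $u_n^{(j)}=0$ for $j\ne d$. At rigid indices define, backwards,
\[u_n^{(j)}=\frac{a_n^{(j+1)}+u_{n+1}^{(j+1)}}{a_n^{(1)}+u_{n+1}^{(1)}}\in p\ZZ_p\qquad(1\le j\le m),\]
with $u_{n+1}^{(m+1)}=0$, so that $v(u_n^{(m)})=1$. Let $\pi_{-d},\ldots,\pi_{-1}$ be a basis of $\ZZ_p^d$, and put $\pi_n=-\sum_ju_n^{(j)}\pi_{n-j}$ for $n\ge0$. Combining the equations for $\pi_n$ and $\pi_{n+1}$ shows that $(\pi_n)$ satisfies \eqref{eq:rec} at every rigid index.

Let $\Gamma_n$ be the $\ZZ_p$--span of $\pi_{n-d},\ldots,\pi_{n-1}$. Each block multiplies this lattice by $p$. This is clear for type II. For a block of type I starting at $n$, we have $\pi_n\in p\Gamma_n$. The coordinates of $\pi_{n+1}/p,\ldots,\pi_{n+d}/p$ in the basis $\pi_{n-d},\ldots,\pi_{n-1}$ then form an integral matrix which, modulo $p$, is triangular with nonzero diagonal. Consequently, for free $n$ with $iL\le n<(i+1)L$,
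\begin{equation}\label{eq:lattice}
\Gamma_n\supset p^{e(i+1)}\ZZ_p^d,\qquad\pi_n\in p\Gamma_n.
\end{equation}
Both properties persist if the vectors are changed modulo $p^{e(i+1)+1}$.

\emph{Step 4: the integer sequence.} Let $K$ be large and $M=2e+L+1$. We construct $S_n\in\ZZ^d$ such that, for every free $n$,
\begin{equation}\label{eq:span}
S_n,\ldots,S_{n-d}\ \text{ span }\ \FF_\ell^d\ \text{ for every prime }\ell\ne p.
\end{equation}

To start, we note that within distance $O(K^{1/2})$ of a real $d\times(d+1)$ matrix of size $O(K)$, and in any class modulo $p^M$, there is an integer matrix of full rank modulo every $\ell\ne p$. Indeed, by induction on $d$ and transposition, the first $d-1$ columns can be chosen independent modulo every $\ell\ne p$. Choose the next column so that the determinant is nonzero, and the last one by Lemma \ref{lem:sieve}, applied to the primes dividing this determinant. In this way we choose $S_t$, for $-d\le t\le0$, close to $K\xi_t$ and congruent to $\pi_t$.

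At a rigid index $n$ we define $S_{n+1}$ by \eqref{eq:rec}. Let $n$ be free, with $iL\le n<(i+1)L$. Assume \eqref{eq:span} at $n$, and \eqref{eq:near} for $n-d\le t\le n$. If \eqref{eq:span} fails at $n'$ for a prime $\ell$, there is a nonzero row vector $f$ over $\FF_\ell$ with $fX_{n'}=\mathbf e_{m+1}$, that is, $fX_{n+1}=\lambda_n$. The last $m$ coordinates of this equation determine $f$, and show that $\ell$ divides the nonzero integer $p^m\Delta_n(S)$. The first coordinate confines $S_{n+1}$ to an affine hyperplane. By Lemma \ref{lem:sieve} we can therefore secure \eqref{eq:span} at $n'$, with
\[S_{n+1}\equiv\pi_{n+1}\pmod{p^{ei+M}},\qquad|S_{n+1}-K\xi_{n+1}|\ll_\varepsilon p^{ei}(KC^i)^\varepsilon,\]
where $C$ and the implied constant are independent of $i$ and $K$.

Every period ends with at least $m+1$ free indices, so errors pass through at most $L$ rigid steps. Hence, for $iL-m\le t\le(i+1)L$ and $t\ge-d$, the same Euclidean bound holds for $S_t-K\xi_t$ with a larger constant, and $S_t\equiv\pi_t$ modulo $p^{e(i+1)+1}$. In particular $S_t$ is integral. Since $p^{ei}\|D^{-i}\|$ decays exponentially, \eqref{eq:near} is maintained if $\varepsilon$ is small and $K$ is large.

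By \eqref{eq:near}, \eqref{eq:lattice} and \eqref{eq:span}, Lemma \ref{lem:free} provides infinitely many admissible vectors at each free $n\ge1$. The resulting infinite expansions have $d=m-1$ independent relations by Lemma \ref{lem:rel}. By Proposition \ref{prop:MT}, their inputs have rank exactly $2$.
\end{proof}

It remains to find the real sequences.

\begin{lemma}\label{lem:large}
The hypothesis of Proposition \ref{prop:lift} holds if $p\ge13$ and
\begin{equation}\label{eq:cond}
\kappa^m\,p\,(1-1/p)^{m-1}>1,\qquad\text{where }\kappa=1-(2/3)^{m-1}.
\end{equation}
\end{lemma}
\begin{proof}
Use blocks of type I, and extend $b_n$ periodically to $\ZZ$. Starting from independent vectors $y_0$ and $Y_{-1}$, define for all $n\in\ZZ$
\[Y_n=Y_{n-1}+y_n,\qquad y_{n+1}=\kappa b_{n+1}(y_n-Y_{n-1}),\qquad z_n=y_n/b_n.\]
Then $y_{n+1}\wedge Y_n=2\kappa b_{n+1}\,y_n\wedge Y_{n-1}$, so \eqref{eq:cond} gives the required growth.

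Let $Y'=y_{n-1}+\ldots+y_{n-m+1}=Y_{n-1}-Y_{n-m}$. Take any seminorm with $\|y_n\|,\|Y'\|\le\omega$, and put $N_t=\max\{\|y_t\|,\|Y_{t-1}\|\}$. Since $\kappa b_t\ge3$, inverting the recurrence gives $N_t\le\frac23N_{t+1}$. Hence $\|Y_{n-m}\|\le(1-\kappa)N_n$, and so $N_n\le\omega/\kappa$. The case $\omega=0$ shows that $y_n$ and $Y'$ are independent. For the maximum norm in this basis we get
\[\|z_{n+1}\|=\kappa\,\|y_n-Y'-Y_{n-m}\|\le\kappa+(1-\kappa)=1.\]
This is \eqref{eq:z}, with $\epsilon_n=0$ and coefficients of the allowed size.
\end{proof}

\begin{lemma}\label{lem:small}
The hypothesis of Proposition \ref{prop:lift} holds for $p\le11$ and all $m\ge3$.
\end{lemma}
\begin{proof}
We take $z_{n+1}=tz_n-\gamma z_{n-1}$, so that areas are multiplied by $\gamma$ at each step. It suffices to find a monic multiple $G$ of $X^2-tX+\gamma$, either of degree at most $m$, or of degree $m+1$ with $|G(0)|\le1$, which satisfies one of the following conditions:
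\begin{itemize}
\item[I.] the other coefficients of $G$ have norm at most $(p-1)/2$, and $\gamma^m>p^{m-1}$;
\item[II.] the other coefficients of $G$ have norm at most $p/2$, and $\gamma>p$.
\end{itemize}
The table covers $p=3$, and the small values of $m$ for the other primes.
\[
\begin{array}{c|c|c|l}
p&m&\text{type}&G\\ \hline
3&3&\mathrm{I}&(X^2-1.85X+2.1)(X^2+0.85X+0.45)\\
3&\ge4&\mathrm{II}&(X^2-2.36X+3.02)(X^2+0.86X+0.49)\\
5&3,4&\mathrm{I}&(X^2-2.57X+3.4)(X+0.57)\\
5&5&\mathrm{I}&(X^2-2.8X+3.7)(X^2+0.8X+0.5)\\
7&3,\ldots,6&\mathrm{I}&(X^2-3.58X+5.07)(X+0.58)\\
11&3,\ldots,8&\mathrm{I}&(X^2-5.6X+8.2)(X+0.6)\\
11&9,\ldots,16&\mathrm{I}&(X^2-5.9X+9.5)(X^3+0.9X^2+0.8X+0.5)
\end{array}
\]
For $p=5,7,11$ we still need polynomials of type II, of degrees $6,7,17$ respectively. Put $t=c+1=2\sqrt p\cos\phi$, with $0<\phi<\pi/2$. Define $f_{-2}=f_{-1}=0$ and $pf_i-tf_{i-1}+f_{i-2}=c$ for $i\ge0$. Then
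\[g_i:=f_i-f_{i-1}=\frac{\sin((i+1)\phi)}{2p^{i/2}\sin\phi}.\]
The first index with $g_I<0$ is $I=4,5,15$ respectively. The recurrence gives $c(f_I-1)=g_{I-1}-cg_I$, so $f_I>1-g_I>1$. The monic polynomial
\[f_I^{-1}(X^2-tX+p)\sum_{i=0}^If_iX^i\]
has degree $I+2$. Its coefficient of $X^{I+1}$ is $-c-g_I/f_I$, and the lower ones equal $c/f_I$. All of them lie in $(-c,c)$, so we may replace $p$ by a slightly larger $\gamma$.
\end{proof}

We can now state the main result of this section, where again $m\ge2$.

\begin{theorem}\label{thm:rank}
Let $2\le r\le m$ and $\tau=\log p/\log\frac p{p-1}$.
\begin{itemize}
\item[a)] If $r\ge3$, or $p\le11$, or $m<\tau$, there are $2^{\aleph_0}$ inputs of rank $r$ whose expansions are infinite and not periodic.
\item[b)] If $p\ge13$ and $m>\tau+1$, every input of rank $2$ has a finite expansion.
\item[c)] In the only remaining case, namely $r=2$, $p\ge13$ and $m=\lceil\tau\rceil$, the conclusion of $a)$ holds whenever \eqref{eq:cond} does, and in particular for all sufficiently large $p$.
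\end{itemize}
\end{theorem}
\begin{proof}
Note that $\tau$ is not an integer. Part $b)$ is Proposition \ref{prop:finite}.

For $a)$, Proposition \ref{prop:three} and Theorem \ref{thm:density} cover $r\ge3$ and $m=2$. By Proposition \ref{prop:lift} and Lemmas \ref{lem:large} and \ref{lem:small}, it remains to check \eqref{eq:cond} for $p\ge13$ and $3\le m<\tau$. Put $F=p(1-1/p)^{m-1}$. For $m\le6$ we have $\kappa^m>1/6$ and $F\ge p-5>6$. For $7\le m\le p+1$ we have $\kappa^m\ge1-m(2/3)^{m-1}>1/3$ and $F>p/3>3$. For $p+2\le m<\tau$ we have $m(2/3)^{m-1}<1/(m-2)\le1/p$, so $\kappa^m>1-1/p$, while $F>p/(p-1)$.

For $c)$ we use the following consequence of \cite{BW}. There is an absolute constant $C$ such that, for integers $x,y,H\ge2$ and integers $k,l$ of norm at most $H$, the number $k\log x-l\log y$ is either zero or of norm at least $\exp(-C\log x\log y\log H)$. For $m=\lceil\tau\rceil\sim p\log p$, the number $\log F=(m-1)\log(p-1)-(m-2)\log p$ is positive, hence at least $\exp(-O(\log^3p))$. For large $p$ this exceeds $-m\log\kappa=O(m(2/3)^m)$.
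\end{proof}

\begin{corollary}
The conjecture of \cite{MT2}, that every dependent input has a finite or periodic expansion, is false for every odd prime $p$ and every $m\ge2$.
\end{corollary}

\begin{corollary}
If $p\ge13$ and $m>\tau+1$, the algorithm stops on every input whose entries lie in a quadratic field. In particular, the entries of an input with a periodic expansion generate a field of degree at least $3$.
\end{corollary}

\begin{example}
For $p=13$ we have $\tau\approx32.04$, and \eqref{eq:cond} holds for $m=33$. Hence the algorithm stops on all inputs of rank $2$ if and only if $m\ge34$.
\end{example}

We have not checked \eqref{eq:cond} at $m=\lceil\tau\rceil$ for all of the finitely many primes left by part $c)$. Moreover, our constructions do not decide whether the conjecture survives for algebraic inputs.

\begin{question}
Is there a dependent input with algebraic entries whose $p$--adic Jacobi--Perron expansion is infinite and not periodic?
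\end{question}

\end{document}
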